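# Functional Estimation under Local Differential Privacy: The Minimax Risk of Every Additive Functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately an arbitrary additive functional $\sum_j\varphi(p_j)$ of a discrete distribution can be estimated under $\alpha$-local differential privacy, for $\alpha\le1$. The answer is an explicit formula built from three moduli of $\varphi$. It holds for every continuous $\varphi$ and every alphabet size $S\ge3$, up to universal constant factors in the risk and in the sample size $n$. The lower bound covers all fully interactive protocols, and three sequential rounds attain it. For $n\alpha^2\ge S^2$ we also determine the non-interactive risk, which differs in exactly one of the three moduli. The main new tool is a lower bound that splits the users into two populations and hides an inner product in the functional. As an application, we find the sample complexity of predicting the number of distinct species in a future sample, at every small accuracy. It has four regimes.

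## 1 Introduction

Let $X_1,\dots,X_n$ be i.i.d. with unknown law $\boldsymbol p$ in the set $\mathcal P_S$ of distributions on $[S]=\{1,\dots,S\}$. Each continuous $\varphi:[0,1]\to\mathbb R$ defines an additive functional
$$F_\varphi(\boldsymbol p)=\sum_{j\in[S]}\varphi(p_j).$$
Entropy, power sums, support coverage and distance to uniformity are examples. Under local differential privacy (LDP), user $i$ keeps $X_i$ and releases only randomized messages. We ask how the minimax risk of estimating $F_\varphi$ depends on $\varphi$.

*Earlier work under LDP.* For linear functionals, the risk is governed by a total variation modulus of continuity [RS20]. Nonlinear functionals have been studied one at a time. Examples are the quadratic functional [BRS23, BS25], power sums [BI21] and entropy [BBG+22].

The closest work is that of Issartel [Iss26], who proves two lower bounds for general $\varphi$ and non-interactive mechanisms. They give the rates for entropy and power sums up to logarithms. Moment matching was used earlier under non-interactive LDP for counting distinct elements [CGKM21]. These results give no general upper bound and do not cover interaction, which can change rates polynomially [BRS23].

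*Earlier work without privacy.* Polynomial approximation gives the rates of many non-smooth functionals [LNS99, CL11, JVHW15, WY16]. The general results in [FS18, CC19, HO19] impose conditions on $\varphi$. The characterization in [PW19] has an additive error term.

*Outline of contributions and paper organization.* Section 2 describes the difficulties. Section 3 states the two main results, which assume only continuity of $\varphi$.

- Theorem 1 gives the minimax risk over all interactive protocols, for every alphabet size. Three rounds always suffice.
- Theorem 2 gives the non-interactive minimax risk when $n\alpha^2\ge S^2$. In that range, the two theorems identify the functionals for which interaction helps.

Section 4 applies them to support coverage and entropy. The lower bounds are proved in Section 5 and the upper bounds in Section 6. The appendices contain the approximation arguments.

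### 1.1 Statistical model and minimax risk

Throughout, $S\ge3$, $\alpha\in(0,1]$ and $n_\alpha:=n\alpha^2$. A *protocol* is a Markov kernel $\mathsf K$ from $[S]^n$ to a space of transcripts such that, for some measure $\lambda$ and nonnegative functions $f_i$,
$$\mathsf K(dz\mid x_{1:n})=\prod_{i=1}^nf_i(z\mid x_i)\,\lambda(dz),\qquad f_i(z\mid x)\le e^\alpha f_i(z\mid x')\quad\text{for all }i,z,x,x'.\tag{1}$$
This class contains the fully interactive $\alpha$-LDP protocols, in which users share public coins and speak many times in an adaptive order (see [DR19]). To obtain (1), group the conditional densities of the messages by speaker. The inequality then expresses the privacy of the whole transcript.

The minimax risk is
$$R_{n,\alpha}(F_\varphi):=\inf_{\mathsf K}\inf_{\widehat F}\sup_{\boldsymbol p\in\mathcal P_S}\mathbb E\big[(\widehat F(Z)-F_\varphi(\boldsymbol p))^2\big].$$
In a *sequential* protocol, each user sends one message in one round, using a mechanism chosen by the server after the earlier rounds. We write $R^{\rm ni}_{n,\alpha}$ for the risk over *non-interactive* mechanisms, where the message $Z_i$ depends only on $X_i$ and private coins. This is the model of [Iss26].

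The symbols $\lesssim$ and $\asymp$ hide universal constants only.

## 2 Challenges in treating every functional

*Lower bounds.* Suppose that $N$ probabilities are hard to resolve. The mixture bound of [Iss26] changes their priors one at a time and adds up the $N$ total variation distances. This requires matching about $\log N$ moments, so it says little about smooth $\varphi$. The second bound of [Iss26] selects a hard pair of distributions after seeing the mechanism. It fails under interaction, because later users can be asked about directions learned from earlier ones.

What is missing is a reason why $N$ small errors must accumulate to $\sqrt N$ times their size under every adaptive protocol. We write $\boldsymbol p$ as the average of two independent random distributions and reveal which one each user was drawn from. By (1), the two distributions remain independent given the transcript. The functional contains an inner product of hidden signs, and this independence prevents cancellation between its terms.

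Conditional independence was used to bound the error of two-party private inner products in [MMP+10]. See also [GKK+23] for non-interactive lower bounds on quadratic forms.

*Upper bounds.* If each $\varphi(p_j)$ is estimated separately, every symbol adds privacy noise, even when $p_j=0$. Interaction allows a sum $\sum_jp_jg_j$ to be estimated by a single query, as in [BRS23, BI21]. But the noise in the weights $g_j$ is then multiplied by $p_j$, which is too costly for large probabilities. We resolve this by splitting off a local quadratic term and estimating it with a rounded random sketch.

## 3 The minimax risk of additive functionals

### 3.1 Moduli at a given resolution

Fix a resolution $\sigma\in(0,1/8]$, which will be of order $n_\alpha^{-1/2}$. Set
$$w(x):=x+\frac1S .$$
Then $\sum_jw(p_j)=2$, and a distribution has at most about $1/w(x)$ probabilities near $x$. For $y\in[\sigma,1]$ and $k\ge1$, define
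$$I_k(y):=[y-\sigma\sqrt k,\ y+\sigma\sqrt k]\cap[0,1],\qquad L(y):=\Big\lceil\tfrac14\log\tfrac2{w(y)}\Big\rceil\ge1 .$$
Let $E_k(f;I)$ be the error of best uniform approximation of $f$ on $I$ by polynomials of degree at most $k$. Write
$$\delta(x,h):=\varphi(x+h)-\varphi(x)-\varphi(h)+\varphi(0).$$

**Definition 1.** With suprema over $x\ge0$, $0\le h\le\sigma$, $x+h\le1$, and over $y\in[\sigma,1]$, set
$$D_\sigma:=\sup_{x,h}|\delta(x,h)|,\qquad\qquad G_\sigma:=\sup_{x,h}\frac{|\delta(x,h)|}{\sqrt{w(x+h)}},$$
$$V_\sigma:=\sup_y\max_{1\le k\le L(y)}\frac{2^kE_k(\varphi;I_k(y))}{\sqrt{w(y)}},\qquad B_\sigma:=\sup_y\ \inf_{\deg P\le L(y)}\ \sup_{x\in I_{L(y)}(y)}\frac{|\varphi(x)-P(x)|}{w(x)} .$$
Finally, set
$$\Phi_\sigma:=D_\sigma+V_\sigma+B_\sigma,\qquad\Psi_\sigma:=G_\sigma+V_\sigma+B_\sigma .$$

### 3.2 Interactive protocols

**Theorem 1.** *There are universal constants $c,C>0$ such that the following holds for all continuous $\varphi$ and all $S\ge3$, $n\ge1$, $\alpha\in(0,1]$, $\sigma\in(0,1/8]$.*

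*(a) If $n_\alpha\le c/\sigma^2$, then $R_{n,\alpha}(F_\varphi)\ge c\,\Phi_\sigma^2$.*

*(b) If $n_\alpha\ge C/\sigma^2$, then a three-round sequential protocol has risk at most $C\,\Phi_\sigma^2$. Two rounds suffice if $S\sigma\le1$.*

Thus, once $n_\alpha$ exceeds a universal constant,
$$\Phi^2_{\sqrt{c/n_\alpha}}\ \lesssim\ R_{n,\alpha}(F_\varphi)\ \lesssim\ \Phi^2_{\sqrt{C/n_\alpha}} .$$
The two sides have the same order whenever $\Phi_\sigma$ changes by a bounded factor under constant rescaling of $\sigma$. For every $\varphi$, three rounds with $O(n)$ users achieve, up to a constant, the risk of the best fully interactive protocol with $n$ users.

### 3.3 Non-interactive mechanisms

**Theorem 2.** *In the setting of Theorem 1:*

*(a) If $n_\alpha\le c/\sigma^2$, then $R^{\rm ni}_{n,\alpha}(F_\varphi)\ge c\,\Psi_\sigma^2$. This remains true if public coins are allowed.*

*(b) If $n_\alpha\ge C/\sigma^2$, then $R^{\rm ni}_{n,\alpha}(F_\varphi)\le C(1+S\sigma)\,\Psi_\sigma^2$.*

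For $n_\alpha\ge S^2$ and $\sigma\asymp n_\alpha^{-1/2}$, the factor $1+S\sigma$ is bounded. In this range, the only effect of interaction is to replace $G_\sigma$ by $D_\sigma$.

**Discussion.** Think of $N\approx1/w(y)$ probabilities near $y$.

- *The first-order terms.* The modulus $D_\sigma$ is the cost of misplacing a mass $\sigma$. An interactive protocol pays it once. A non-interactive mechanism pays it on $N$ coordinates with random signs, which gives $G_\sigma$. We always have $D_\sigma\lesssim G_\sigma\le\sqrt S\,D_\sigma$.
- *The bias term.* The modulus $B_\sigma$ measures the part of $\varphi$ that polynomials of degree about $\log N$ cannot capture. These errors can have the same sign on all $N$ coordinates. Unlike Theorem 1 of [Iss26], the lower bound subtracts no variance term.
- *The accumulation term.* The modulus $V_\sigma$ is the new obstruction. For $k=1$, it says that curvature errors add up to $\sqrt N$ times their size under any protocol. Larger values of $k$ cover the transition towards $B_\sigma$.

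## 4 Applications

### 4.1 Support coverage

Let $\varphi(x)=(1-e^{-mx})/m$. Then $mF_\varphi(\boldsymbol p)$ is the expected number of distinct species in a future sample of size $\mathrm{Poi}(m)$. Without privacy, constant accuracy requires of order $m/\log m$ observations [OSW16]. Central privacy is studied in [AKSZ18].

Let $n^*$ be the smallest $n$ such that $R_{n,\alpha}(F_\varphi)\le\varepsilon^2$ for every $S$.

**Corollary 1.** *There are universal constants $m_0,\varepsilon_0$ such that, for $m\ge m_0$ and $\varepsilon\le\varepsilon_0$, the order of $\alpha^2n^*$ is given by Table 1.*

*Table 1: Sample complexity of support coverage under LDP.*

| Accuracy | Order of $\alpha^2n^*$ | Source of the lower bound |
|---|---|---|
| $m^{-1/4}\le\varepsilon\le\varepsilon_0$ | $m^2\log^2(1/\varepsilon)/\log^3m$ | $B_\sigma$ |
| $m^{-1/2}\le\varepsilon\le m^{-1/4}$ | $m^2/\log(e\varepsilon^2m)$ | $V_\sigma$, with growing $k$ |
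| $m^{-2}\le\varepsilon\le m^{-1/2}$ | $(m/\varepsilon)^{4/3}$ | $V_\sigma$, with $k=1$ |
| $\varepsilon\le m^{-2}$ | $\varepsilon^{-2}$ | $D_\sigma$ |

The proof is in Appendix B. This one functional uses every part of the formula for $\Phi_\sigma$.

It also gains polynomially from interaction. Taking $x=1/m$ gives $G_\sigma\gtrsim\sigma\sqrt m$ for $\sigma\le1/m$ and $S\ge m$. By Theorem 2(a), non-interactive mechanisms need $n_\alpha\gtrsim m/\varepsilon^2$ when $\varepsilon\sqrt m$ is below a small constant.

### 4.2 Shannon entropy

As a second illustration, take $\varphi(x)=-x\log x$, with $S$ large, $n_\alpha\ge S^2\log S$ and $\sigma\asymp n_\alpha^{-1/2}$. Here $|\delta(x,h)|=h\log(1+x/h)+x\log(1+h/x)$, so
$$D_\sigma\asymp\sigma\log(1/\sigma),\qquad G_\sigma\asymp\sigma\sqrt S\,\log\big(e/(S\sigma)\big).$$
The inequality $E_k(f;[0,1])\lesssim k^{-2}\|t(1-t)f''\|_\infty$ [DT87, Ch. 7] gives $E_k(\varphi;I)\lesssim|I|/k^2$. This order is attained when $0\in I$ [Tim63, §7.5.4]. Moreover, $w\asymp w(y)$ on $I_{L(y)}(y)$. Hence $B_\sigma\asymp S\sigma/\log^{3/2}S$ and $V_\sigma\lesssim S^{3/4}\sigma$. The two theorems give
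$$R_{n,\alpha}\asymp\frac{S^2}{n_\alpha\log^3S}+\frac{\log^2n_\alpha}{n_\alpha},\qquad R^{\rm ni}_{n,\alpha}\asymp\frac{S^2}{n_\alpha\log^3S}+\frac{S\log^2(en_\alpha/S^2)}{n_\alpha}.$$
In particular, the lower bound in Corollary 3 of [Iss26] is attained.

### 4.3 Open question

We do not determine the non-interactive risk when $n_\alpha\ll S^2$. Theorem 2 then leaves a factor $S/\sqrt{n_\alpha}$ between its bounds, and the answer may depend on whether public coins are available.

## 5 Proof of the lower bounds

We drop the subscript $\sigma$ and write $F=F_\varphi$. The definitions give, for $y\in[\sigma,1]$,
$$2e^{-4L(y)}\le w(y)\lesssim e^{-4L(y)},\qquad\sigma\sqrt{L(y)}\le\tfrac14,\qquad w\le2\sqrt k\,w(y)\ \text{ on }I_k(y).\tag{2}$$
Adding an affine function to $\varphi$ changes $F$ by a constant and leaves all moduli unchanged. In Sections 5 and 6 and Appendix A, we may therefore assume $\varphi(0)=\varphi(\sigma)=0$.

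### 5.1 Main tools

**Lemma 1.** *For $x,x'\in[0,1]$, we have $|\varphi(x)-\varphi(x')|\le4D\,(1+|x-x'|/\sigma)$.*

*Proof.* Let $\mu=\max_{[0,\sigma]}|\varphi|$. For $h\le\sigma/2$, the bound $|\delta(h,h)|\le D$ gives $|\varphi(h)|\le(\mu+D)/2$. For $h\in(\sigma/2,\sigma]$, the bound $|\delta(\sigma-h,h)|\le D$ then gives $|\varphi(h)|\le D+(\mu+D)/2$. Hence $\mu\le3D$, and $|\varphi(x+h)-\varphi(x)|\le4D$ for $h\le\sigma$. Sum over steps of length at most $\sigma$. ∎

Set $\eta=2^{-16}$ and $c_0=\eta^2/(256e)$. We prove the lower bounds for $n_\alpha\sigma^2\le c_0$. The risks do not increase with $n$, so in this section we assume
$$c_0/2\le n_\alpha\sigma^2\le c_0 .$$
The next lemma extends the expansion behind Proposition 2 of [Iss26] to full interaction.

**Lemma 2.** *Consider a protocol with at most $2n$ independent users. Let user $i$ have law $P_i+t\beta_i(\mathbf 1_j-\mathbf 1_{j'})$, where $P_i\in\mathcal P_S$, $\beta_i\in[0,2]$, and $\mathbf 1_j$ is the point mass at $j$. Let $Q_t$ be the law of the transcript, for those $t$ at which these are probability vectors. Then $dQ_t/dQ_0=\sum_{\ell\ge0}t^\ell e_\ell$, where $e_0=1$ and the functions $e_\ell$ do not depend on $t$. For $k\ge1$ and $0\le t\le2\sigma\sqrt k$,*
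$$\Big\|\sum_{\ell\ge k}t^\ell e_\ell\Big\|_{L^2(Q_0)}\le\eta^k\,\frac t{2\sigma\sqrt k}.$$

*Proof.* By (1), $dQ_t/dQ_0=\prod_i(1+th_i)$, where
$$h_i(z)=\beta_i\,\frac{f_i(z\mid j)-f_i(z\mid j')}{\sum_xP_i(x)f_i(z\mid x)},\qquad|h_i|\le2(e^\alpha-1)\le4\alpha .$$
So $e_\ell$ is the $\ell$th elementary symmetric polynomial in the $h_i$.

For a nonempty set $A$ of users, $\mathbb E_{Q_0}\prod_{i\in A}h_i$ is the integral of the total mass of $\mathsf K(\cdot\mid x_{1:n})$ against a product of signed measures. One factor has total mass zero, so this expectation vanishes.

Given $Z\sim Q_0$, draw independent $\xi_i\in\{\pm4\alpha\}$ with means $h_i(Z)$. Every nonempty product of the $\xi_i$ has mean zero, so the products $\prod_{i\in A}\xi_i$ are orthogonal. Put $\tau=t/(2\sigma\sqrt k)\le1$. By Jensen's inequality, the squared norm in the statement is at most
$$\sum_{\ell\ge k}\binom{2n}\ell(4\alpha t)^{2\ell}\le\sum_{\ell\ge k}\Big(\frac{128\,e\,c_0k\tau^2}\ell\Big)^\ell\le\tau^2\sum_{\ell\ge k}(\eta^2/2)^\ell\le\tau^2\eta^{2k}.\qquad∎$$

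We also use Whitney's inequality with a uniform constant [GKS02]. Let $\Delta_h^q$ denote the $q$th forward difference. For continuous $f$,
$$E_k(f;I)\le3\sup\big\{|\Delta_h^{k+1}f(x)|:[x,x+(k+1)h]\subseteq I\big\}.\tag{3}$$

Fix a protocol and an estimator $\widehat F$ with maximal risk $r^2<\infty$. Theorem 1(a) follows once we show $D,B,V\lesssim r$.

### 5.2 The terms $D$ and $B$

Start from $(x,h,1-x-h,0,\dots)$ and move the mass $h\le\sigma$ to the first symbol. This changes $F$ by $\delta(x,h)$. By Lemma 2 with $k=1$ and Cauchy–Schwarz, it changes $\mathbb E\widehat F$ by at most $r$. Both biases are at most $r$, so $D\le3r$.

If $y>1/4$, then $L(y)=1$ and $I_1(y)\subseteq[1/8,1]$. By Lemma 1, such $y$ contribute $O(D)$ to $B$ and $V$. From now on, let $y\le1/4$. By (2), all relevant intervals lie in $[0,1/2]$.

To bound $B$, we compare the biases under two priors, in the spirit of [BL96]. Weighted approximation handles the mass constraint, as in [WY16]. Let $L=L(y)$ and $I_L(y)=[x_0,x_1]$, and let $\mathcal E$ be the weighted approximation error at $y$ in Definition 1.

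*Step 1: Removing one symbol.* With $n$ more users, randomized response gives $\widehat p_S\in[0,1]$ with mean squared error $O(\sigma^2)$. By Lemma 1, $\widehat F-\varphi(\widehat p_S)$ estimates $\sum_{j<S}\varphi(p_j)$ with root mean squared error at most some $r'\lesssim r$.

Let $\beta(\boldsymbol x)$ be its bias at $\boldsymbol x=(p_1,\dots,p_{S-1})$. Define
$$\widetilde\beta(\boldsymbol x):=(1-2\|\boldsymbol x\|_1)_+\,\beta(\boldsymbol x),$$
extended by zero to all of $[0,1]^{S-1}$. Then $|\widetilde\beta|\le r'$.

*Step 2: One coordinate.* By Hahn–Banach duality, some signed measure $\nu$ on $[x_0,x_1]$ annihilates all polynomials of degree at most $L$ and satisfies
$$\int w\,d|\nu|\le1,\qquad\int\varphi\,d\nu=\mathcal E .$$
Fix all coordinates of $\boldsymbol x$ but one, which we call $v$. Let $M$ be the sum of the fixed coordinates, and suppose $M<1/2$.

Apply Lemma 2 with $t=v-x_0$ and $k=L+1$. The mean of the estimator is a polynomial in $v$ of degree at most $L$, plus a remainder bounded by
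$$r'\eta^{L+1}\frac{v-x_0}{x_1-x_0}\le r'\eta^{L+1}\frac{w(v)}{w(x_1)}\le r'w(v),$$
where the last step uses (2). Hence $\int\beta\,d\nu\le r'-\mathcal E$. The cutoff differs from $(1-2M)_+$ by at most $2w(v)$, so
$$\int\widetilde\beta\,d\nu\le3r'-(1-2M)_+\,\mathcal E .\tag{4}$$
This also holds for $M\ge1/2$, since the left side is then zero.

*Step 3: Summing over coordinates.* The parts $\nu_\pm$ have equal masses, at most $S/2$. They also have equal first moments, at most $1/2$. Complete $\nu_\pm/(2(S-1))$ to probability measures $\mu_\pm$ by adding the same atom at $0$. Under any product of these measures, $\mathbb EM\le1/4$, so $\mathbb E(1-2M)_+\ge1/2$.

Replace $\mu_-$ by $\mu_+$ one coordinate at a time and apply (4). This gives
$$-2r'\le\int\widetilde\beta\,d\mu_+^{\otimes(S-1)}-\int\widetilde\beta\,d\mu_-^{\otimes(S-1)}\le\tfrac12\big(3r'-\mathcal E/2\big).$$
Thus $\mathcal E\le14r'$, and $B\lesssim r$.

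### 5.3 Two populations and the term $V$

For $x_1\in(0,1/2]$, set
$$N:=\min\{S-2,\lfloor1/(2x_1)\rfloor\}\gtrsim1/w(x_1).$$
Let $\boldsymbol a,\boldsymbol a'$ be independent random vectors in $[0,x_1]^N$. The first population has probabilities $2a_j$ on the symbols $j\le N$, and its remaining mass on symbol $S-1$. The second has probabilities $2a'_j$, and its remaining mass on symbol $S$.

Each user is drawn from a population chosen by a fair coin. Given $(\boldsymbol a,\boldsymbol a')$, the data are then i.i.d. from a law $\boldsymbol p$ with
$$F(\boldsymbol p)=\sum_{j\le N}\varphi(a_j+a_j')+(\text{a function of }\boldsymbol a)+(\text{a function of }\boldsymbol a').\tag{5}$$

Let $Y$ consist of the transcript and all population labels. By (1), the likelihood of $Y$ is a function of $\boldsymbol a$ times a function of $\boldsymbol a'$. Hence *the variables defining the two populations are independent given $Y$.*

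**Lemma 3.** *Let $\omega,\omega'$ be uniform on $\{\pm1\}^J$ and independent given $Y$. Suppose that flipping one coordinate of $\omega$ changes the law of $Y$ given $\omega$ by at most $1/8$ in total variation, and likewise for $\omega'$. Then*
$$T:=\big\langle\omega-\mathbb E[\omega\mid Y],\ \omega'-\mathbb E[\omega'\mid Y]\big\rangle\quad\text{satisfies}\quad\mathbb ET^2\ge J/128 .$$

*Proof.* Let $\Sigma,\Sigma'$ be the covariance matrices given $Y$. Then $\mathbb E[T^2\mid Y]=\operatorname{tr}(\Sigma\Sigma')$. Put $\lambda_i=\mathbb E[\operatorname{Var}(\omega_i\mid Y,\omega_{-i})\mid Y]$. The total variation assumption gives
$$1-\mathbb E\lambda_i\le\mathbb E\big|\mathbb E[\omega_i\mid Y,\omega_{-i}]\big|\le1/8 .\tag{6}$$
For every vector $v$ and every $i$, we have $v^\top\Sigma v\ge\lambda_iv_i^2$.

Let $\Pi$ project onto the eigenspaces of $\Sigma$ with eigenvalue at most $1/8$. Taking $v$ to be the $i$th column of $\Pi$ yields $\lambda_i\Pi_{ii}^2\le\Pi_{ii}/8$. Since $0\le\Pi_{ii}\le1$, it follows that $\Pi_{ii}\le1/8+1-\lambda_i$. Hence $\mathbb E\operatorname{tr}\Pi\le J/4$.

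Define $\Pi'$ in the same way. Then
$$\operatorname{tr}(\Sigma\Sigma')\ge\tfrac1{64}\operatorname{tr}\big((\mathrm{Id}-\Pi)(\mathrm{Id}-\Pi')\big)\ge\tfrac1{64}\big(J-\operatorname{tr}\Pi-\operatorname{tr}\Pi'\big).$$
Take expectations. ∎

**Proposition 1.** *Let $I\subseteq[0,1/2]$ be an interval with right endpoint $x_1$. Let $q\ge2$, $h\le2\sigma/\sqrt q$ and $[x,x+qh]\subseteq I$. With $M=\min\{N,32^{q-1}\}$,*
$$\sqrt{NM}\;2^{-q}\,|\Delta_h^q\varphi(x)|\le16\big(r+\mathbf 1_{\{q>2\}}\sqrt N\,E_1(\varphi;I)\big).$$

*Proof. Step 1: The priors.* Form $J=\lfloor N/M\rfloor$ blocks of $M$ symbols, and set $a_j=a'_j=0$ outside the blocks. Let $q_1=\lfloor q/2\rfloor$ and $q_2=\lceil q/2\rceil$. Draw independent uniform $\omega,\omega'\in\{\pm1\}^J$.

For $j$ in block $i$, independently draw $U_j$ from $\mathrm{Bin}(q_1,\frac12)$ conditioned on $(-1)^{U_j}=\omega_i$. Draw $U_j'$ in the same way from $q_2$ and $\omega'_i$. Set
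$$a_j=x/2+hU_j,\qquad a_j'=x/2+hU_j'.$$

*Step 2: The signs are hidden.* The two laws of $U_j$ have densities $1\pm(-1)^u$ with respect to the binomial law. Their moments of order less than $q_1$ therefore agree.

Condition on the labels and on all other coordinates. Apply Lemma 2 with $k=q_1$ and $t=hU_j\le2\sigma\sqrt{q_1}$, taking $\beta_i=2$ in the first population and $\beta_i=0$ in the second. Switching the law of one $U_j$ changes the law of $Y$ by at most $\eta^{q_1}$ in total variation. Flipping one sign $\omega_i$ thus changes it by at most
$$M\eta^{q_1}\le(32\sqrt\eta)^{q-1}\le1/8 .$$
The same holds for $\omega'$, so Lemma 3 applies.

*Step 3: The functional contains their inner product.* Subtract from $\varphi$ its best affine approximation on $I$, which does not affect the claim. For $j$ in block $i$, the coefficient of $\omega_i\omega_i'$ in $\mathbb E[\varphi(a_j+a_j')\mid\omega,\omega']$ is
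$$\gamma=2^{-q}\sum_{u=0}^q\binom qu(-1)^u\varphi(x+uh)=(-2)^{-q}\Delta_h^q\varphi(x).$$
By (5),
$$F(\boldsymbol p)=M\gamma\langle\omega,\omega'\rangle+f(\omega,\boldsymbol a)+f'(\omega',\boldsymbol a')+\xi$$
for some functions $f,f'$. Here $\xi$ is the sum of the terms $\varphi(a_j+a'_j)$ centered given $(\omega,\omega')$. These terms are conditionally independent, so $\mathbb E\xi^2\le NE_1(\varphi;I)^2$. If $q=2$, the signs determine $U_j$ and $U_j'$, so $\xi=0$.

By conditional independence, $T$ is orthogonal to every function of $(Y,\omega,\boldsymbol a)$ and to every function of $(Y,\omega',\boldsymbol a')$. Therefore
$$\mathbb E\big[T\,(F(\boldsymbol p)-\widehat F-\xi)\big]=M\gamma\,\mathbb ET^2 .$$
Cauchy–Schwarz and Lemma 3 give $M|\gamma|\sqrt{J/128}\le r+\|\xi\|_2$. Finally, $J\ge N/(2M)$. ∎

*Proof of Theorem 1(a).* It remains to bound $V$. Let $I=I_k(y)$ with $k\le L(y)$. By (2),
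$$N\gtrsim\frac1{\sqrt k\,w(y)}\gtrsim\frac{e^{4k}}{\sqrt k}\gtrsim32^k .$$
Proposition 1 with $q=2$ bounds the second differences in $I$ of step at most $\sigma$ by $O(r/\sqrt N)$. Any second difference in $I$ is a sum of $\lceil\sqrt k\rceil^2$ of these. So (3) gives $E_1(\varphi;I)\lesssim kr/\sqrt N$.

Now take $q=k+1$, so that $M\gtrsim32^k$. Every step allowed in (3) satisfies $h\le2\sigma/\sqrt q$. Proposition 1 and (3) yield
$$\frac{2^kE_k(\varphi;I)}{\sqrt{w(y)}}\lesssim k^{5/4}\Big(\frac4{\sqrt{32}}\Big)^kr\lesssim r.\qquad∎$$

### 5.4 Proof of Theorem 2(a)

We must show $G\lesssim r$ for a non-interactive mechanism with public coins. If $x+h>1/2$, the bound $D\le3r$ suffices.

Otherwise use two populations with $x_1=x+h$. For independent uniform $\omega,\omega'\in\{\pm1\}^N$, set $a_j=h(1+\omega_j)/2$ and $a_j'=x(1+\omega_j')/2$. By (5),
$$F(\boldsymbol p)=\tfrac14\delta(x,h)\langle\omega,\omega'\rangle+f(\omega)+f'(\omega').$$
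Without interaction, $\widehat\omega=\mathbb E[\omega\mid Y]$ depends only on the coins, the labels and the messages of the first population. So $(\omega,\widehat\omega)$ is independent of $\omega'$.

Let $T=\langle\omega-\widehat\omega,\omega'\rangle$. By this independence, $T$ is orthogonal to functions of $\omega$. By independence given $Y$, it is orthogonal to functions of $(Y,\omega')$. Hence
$$\mathbb E[T(F(\boldsymbol p)-\widehat F)]=\tfrac14\delta(x,h)\,\mathbb ET^2 .$$
Lemma 2 with $k=1$ shows that (6) holds for $\omega$. Thus $\mathbb ET^2=\sum_j\mathbb E\operatorname{Var}(\omega_j\mid Y)\ge7N/8$. Cauchy–Schwarz gives $|\delta(x,h)|\lesssim r/\sqrt N\lesssim r\sqrt{w(x+h)}$. ∎

## 6 Proof of the upper bounds

We may assume $\Phi>0$, since otherwise $\varphi=0$ by Lemma 1. The letter $K$ denotes a universal constant that may grow from line to line.

### 6.1 Main tools

*Local polynomials.* Consider grid points $y=a\sigma\le1$, where $a\ge1$ is an integer. Put $d_a=\varphi(a\sigma)-\varphi((a-1)\sigma)=\delta(y-\sigma,\sigma)$. Then
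$$|d_a|\le D,\qquad|d_a|\le G\sqrt{w(y)}.\tag{7}$$
The following proposition is proved in Appendix A.

**Proposition 2.** *For each grid point $y=a\sigma$ there is a real polynomial*
$$P_y(z)=c_yz+c_y'z^2+zQ_y(z)$$
*of degree at most $2L(y)+2$ with the following properties. Write $u=|z-y|/\sigma$ and $\rho_y=\Phi\sqrt{w(y)}$.*

*(i) For $z\in[0,1]$, we have $|\varphi(z)-P_y(z)|\lesssim\Phi\,w(z)\,e^{Ku^2}$.*

*(ii) For $z\in\mathbb C$, we have $|P_y(z)-\varphi(y)-d_a(z-y)/\sigma|\lesssim\rho_ye^{Ku^2}$ and $|Q_y(z)|\lesssim(\rho_y/y)\,e^{Ku^2}$.*

*(iii) We have $|c_y|+y|c_y'|\lesssim\Phi/\sigma$ and $|c_y'|\lesssim\rho_y/\sigma^2$.*

*Private queries.* A query assigns to each symbol $j$ a bin $b(j)$ and a weight $\lambda_j\in[-1,1]$. Let $\kappa=3/\alpha$. A user holding $j$ releases independent variables in $\{\pm\kappa\}$, one per bin. Their mean is $\lambda_j$ in bin $b(j)$ and zero elsewhere. The density of this message with respect to the uniform law lies in $[1-\alpha/3,1+\alpha/3]$, so the mechanism is $\alpha$-LDP.

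Split the users into batches of size $n'=\lfloor n/5\rfloor$, and put $s=\kappa/\sqrt{n'}$. The batch average in bin $b$ is unbiased for $\sum_{j:b(j)=b}\lambda_jp_j$. Its error is sub-Gaussian with parameter $s$. One message has second-moment matrix $\kappa^2\mathrm{Id}$, so the vector of errors has covariance at most $s^2\mathrm{Id}$.

We take the constant $C$ in the theorems large enough that $s/\sigma$ is small compared with all the constants $K$ below. These constants do not depend on $s/\sigma$. This also ensures $n'\ge2L(y)+2$ for all $y$.

The *identity query* has $b(j)=j$ and $\lambda_j=1$.

**Lemma 4.** *Suppose that $T_j$ depends only on the $j$th coordinates of answers to the identity query. Then $\operatorname{Var}(\sum_jT_j)\le2\sum_j\operatorname{Var}(T_j)$.*

*Proof.* One message has covariance $\kappa^2\mathrm{Id}-\boldsymbol p\boldsymbol p^\top$, so its correlation matrix satisfies $\Gamma\preceq2\,\mathrm{Id}$. By Schur's product theorem, so does every entrywise power $\Gamma^{\circ k}$ with $k\ge1$.

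The coordinates are binary, so we can expand $T_j=\sum_At_{A,j}\prod_{i\in A}\widetilde Z_{ij}$ in the standardized coordinates. Then
$$\operatorname{Var}\Big(\sum_jT_j\Big)=\sum_{A\ne\varnothing}t_A^\top\Gamma^{\circ|A|}t_A\le2\sum_{A\neq\varnothing}\|t_A\|^2=2\sum_j\operatorname{Var}(T_j).\qquad∎$$

*Unbiased estimation of polynomials.* Let $Z_1,\dots,Z_{n'}\in\{\pm\kappa\}$ be i.i.d. with mean $x$ and average $\bar Z$. Let $y\in[0,1]$, and let $Q(z)=\sum_\ell q_\ell(z-y)^\ell$ have degree at most $n'$. With $e_\ell$ the elementary symmetric polynomials, set
$$U[Q]:=\sum_\ell q_\ell\binom{n'}\ell^{-1}e_\ell(Z_1-y,\dots,Z_{n'}-y).$$
Then $\mathbb E\,U[Q]=Q(x)$.

**Lemma 5.** *Suppose that $|Q(z)|\le Me^{K|z-y|^2/\sigma^2}$ on $\mathbb C$ and that $s/\sigma$ is small enough in terms of $K$. Then $|U[Q]|\le2M\exp\big(32e^2K(\bar Z-y)^2/\sigma^2\big)$.*

*Proof.* Let $v=|\bar Z-y|$. For complex $\zeta$, the inequality $|1+\zeta|^2\le\exp(2\operatorname{Re}\zeta+|\zeta|^2)$ gives
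$$\Big|\prod_i\big(1+\zeta(Z_i-y)/n'\big)\Big|\le\exp\big(v|\zeta|+2s^2|\zeta|^2\big).$$
Fix $\ell\ge1$ and put $b=v+2s\sqrt\ell$. On the circle $|\zeta|=\ell/b$, the right side is at most $e^\ell$. Cauchy's estimate and $\binom{n'}\ell\ge(n'/\ell)^\ell$ give $\binom{n'}\ell^{-1}|e_\ell|\le(eb)^\ell$.

Now bound $q_\ell$ by Cauchy's estimate on the circle $|z-y|=4eb$. The $\ell$th term of $U[Q]$ is at most
$$M4^{-\ell}\exp\big(32e^2K(v^2+4s^2\ell)/\sigma^2\big)\le M2^{-\ell}\exp\big(32e^2Kv^2/\sigma^2\big).$$
Sum over $\ell$, using $|q_0|\le M$. ∎

*The first round.* Batches 1 and 2 answer the identity query. Let $y_j=a_j\sigma$ be the grid point nearest to the $j$th average of batch 1. We call $(y_j)$ the *pilot*. Let $U_j[\cdot]$ be the statistic above, computed from the $j$th coordinates of batch 2 and centered at $y_j$.

Put
$$u_j=\frac{|y_j-p_j|}\sigma,\qquad w_j=w(p_j),\qquad\theta_j=\frac{p_j}{p_j+\sigma}.$$
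By sub-Gaussianity, $\mathbb Ee^{Ku_j^2}\lesssim1$. The exponential factor in Lemma 5 likewise has bounded moments of any fixed order. We also have the elementary bounds
$$p_j+\sigma\le(2+u_j)y_j,\qquad w(y_j)\le(1+u_j)(w_j+\sigma),\qquad\theta_j(w_j+\sigma)\le w_j.\tag{8}$$

### 6.2 Proof of Theorem 2(b), and the two-round protocol

Use the non-interactive estimator $\sum_jU_j[P_{y_j}]$, and let $T_j=U_j[P_{y_j}]-\varphi(p_j)$. Given the pilot, $T_j$ has mean $P_{y_j}(p_j)-\varphi(p_j)$. By Proposition 2(i), this mean has $L^2$ norm $O(\Phi w_j)$.

By Proposition 2(ii) and (7),
$$|P_y(z)-\varphi(y)|\lesssim\Psi\sqrt{w(y)}\,e^{Ku^2}.$$
Lemma 5 and (8) then give $\operatorname{Var}T_j\lesssim\Psi^2(w_j+\sigma)$. By Lemma 4 and $\sum_jw_j=2$, the risk is $O((1+S\sigma)\Psi^2)$. This proves Theorem 2(b).

With a second round, apply $U_j$ to $P_{y_j}(z)-d_{a_j}z/\sigma$ instead. The same argument gives the risk bound with $\Phi$ in place of $\Psi$. One further query, with a single bin, estimates the removed part $\sum_jp_jd_{a_j}/\sigma$ with variance at most $s^2\Phi^2/\sigma^2$. This proves the two-round claim of Theorem 1(b).

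### 6.3 Proof of Theorem 1(b)

Let $N=\min\{S,\lceil1/\sigma\rceil\}$.

*The second round.* For each grid point $y=a\sigma$, create $Na^8$ bins, and write $y_b=y$ for each such bin $b$. Independently for each symbol $j$, the server draws a sign $\varepsilon_j$ and a uniform bin $b(j)$ among those of $y_j$. This is a count sketch [CCF02] of each level set of the pilot.

Let $q_b=\sum_{j:b(j)=b}\varepsilon_jp_j$. Batches 3 and 4 answer this query, with averages $q_b+\xi_b$ and $\widehat q_b=q_b+\xi_b'$. Let $t_b$ be the point of $y_b\mathbb Z$ nearest to $q_b+\xi_b$.

*The third round.* Put $g_j=U_j[Q_{y_j}]$ and
$$H_j:=c_{y_j}+g_j+c'_{y_j}\varepsilon_j\big(t_{b(j)}+\widehat q_{b(j)}\big).$$
Let $\overline H_j$ be $H_j$ clipped to $[-\tau,\tau]$, where $\tau=C_1\Phi/\sigma$. By Proposition 2(iii), we can choose the universal constant $C_1$ so that $|c_y|+7y|c_y'|\le\tau/2$ for all grid points $y$.

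Batch 5 answers the one-bin query with weights $\overline H_j/\tau$. This gives an unbiased estimate $\widehat H$ of $\sum_jp_j\overline H_j$, with conditional variance at most $\tau^2s^2\lesssim\Phi^2$. The estimator is
$$\widehat F:=\widehat H-\sum_bc'_{y_b}t_b\widehat q_b .$$

We have the identity $q_b(t_b+\widehat q_b)-t_b\widehat q_b=q_b^2+(q_b-t_b)\xi_b'$. Apart from the noise of batch 5, the error $\widehat F-F$ is therefore the sum of
$$\mathrm{I}=\sum_j\big(c_{y_j}p_j+c'_{y_j}p_j^2+p_jg_j-\varphi(p_j)\big),\qquad\mathrm{II}=\sum_bc'_{y_b}\Big(q_b^2-\sum_{j:b(j)=b}p_j^2\Big),$$
$$\mathrm{III}=\sum_bc'_{y_b}(q_b-t_b)\xi_b',\qquad\mathrm{IV}=\sum_jp_j(\overline H_j-H_j).$$
We show that each has $L^2$ norm $O(\Phi)$.

*Step 1: The polynomial part.* Proposition 2(ii), Lemma 5 and (8) give
$$\|g_j\|_4^2\lesssim\Phi^2\frac{w_j+\sigma}{(p_j+\sigma)^2},\qquad\text{hence}\qquad p_j(p_j+\sigma)\|g_j\|_4^2\lesssim\Phi^2w_j.\tag{9}$$
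The $j$th term of I equals $P_{y_j}(p_j)-\varphi(p_j)+p_j(g_j-Q_{y_j}(p_j))$. By Proposition 2(i) and (9), its mean is $O(\Phi w_j)$ and its second moment is $O(\Phi^2w_j)$. Lemma 4 gives $\|\mathrm I\|_2\lesssim\Phi$.

*Step 2: Collisions.* Define
$$\Lambda:=1+\frac1N\sum_j\big[(p_j/y_j)^2+(p_j/y_j)^4\big].$$
We have $p_j/y_j\le(2+u_j)\theta_j$ and $\sum_j\theta_j\le N$. Minkowski's inequality gives $\|\Lambda\|_4\lesssim1$. Since $w(a\sigma)\le3a/N$, Proposition 2(iii) gives
$$(c'_{a\sigma})^2\lesssim\frac{\Phi^2a}{N\sigma^4}.\tag{10}$$
The products $\varepsilon_j\varepsilon_l$ with $j<l$ are orthonormal, so
$$\mathbb E[\mathrm{II}^2\mid\text{pilot}]\le2\sum_a\frac{(c'_{a\sigma})^2}{Na^8}\Big(\sum_{j:a_j=a}p_j^2\Big)^2\lesssim\Phi^2\Lambda^2\sum_aa^{-3}.$$
Hence $\|\mathrm{II}\|_2\lesssim\Phi$.

*Step 3: Noise in the sketch.* The covariance bound for $\xi'$ gives
$$\mathbb E\,\mathrm{III}^2\le\sigma^2\,\mathbb E\sum_b(c'_{y_b})^2(q_b-t_b)^2 .$$
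Let $r_b$ be the distance from $q_b$ to $y_b\mathbb Z$. If both $r_b$ and $|\xi_b|$ are less than $y_b/4$, then $|q_b-t_b|=r_b$. In all cases, $|q_b-t_b|\le|\xi_b|+y_b/2$. Therefore
$$|q_b-t_b|\le3r_b+3|\xi_b|\,\mathbf 1\{|\xi_b|\ge y_b/4\}.$$
By (10) and sub-Gaussianity, the second term contributes to $\mathbb E\,\mathrm{III}^2$ at most a constant times
$$\sigma^2\sum_aNa^8\cdot\frac{\Phi^2a}{N\sigma^4}\cdot\sigma^2e^{-a^2}\lesssim\Phi^2 .$$

For the first term, round each $p_j$ to the nearer of $0$ and $y_j$. The corresponding signed sum lies in $y_b\mathbb Z$. Averaging over the signs gives
$$\mathbb E_\varepsilon r_b^2\le\sum_{j:b(j)=b}\min\{p_j,u_j\sigma\}^2\le4\sigma^2\sum_{j:b(j)=b}(1+u_j)^2\theta_j^2 .$$
By Proposition 2(iii) and (8), this contributes at most a constant times
$$\Phi^2\sum_j\theta_j^2\,\mathbb E\big[w(y_j)(1+u_j)^2\big]\lesssim\Phi^2\sum_jw_j=2\Phi^2 .$$

*Step 4: Clipping.* Fix $j$ and write $b=b(j)$ and $\zeta_j=q_b-\varepsilon_jp_j$. Then $|t_b+\widehat q_b|\le7y_j+v_j$, where
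$$v_j:=2|\zeta_j|+2(p_j-2y_j)_++(|\xi_b|-y_j)_++(|\xi_b'|-y_j)_+ .$$
The fourth moment formula for a sum of independent symmetric variables gives
$$\mathbb E[\zeta_j^4\mid\text{pilot}]\le y_j^4\big(\Lambda a_j^{-8}+3\Lambda^2a_j^{-16}\big)\le4\Lambda^2(\sigma/a_j)^4 .$$
We bound the other three terms of $v_j$ using $(|x|-y)_+\le x^2/y$. This gives $\mathbb E[v_j^4\mid\text{pilot}]\lesssim(\sigma/a_j)^4(\Lambda^2+u_j^8)$. Together with (10) and (8),
$$\mathbb E(c'_{y_j}v_j)^4\lesssim\frac{\Phi^4}{N^2\sigma^2}\,\mathbb E\frac{\Lambda^2+u_j^8}{y_j^2}\lesssim\frac{\Phi^4}{N^2\sigma^2(p_j+\sigma)^2}.\tag{11}$$

By the choice of $\tau$,
$$|\overline H_j-H_j|\le\big(|g_j|+|c'_{y_j}|v_j-\tau/2\big)_+\le\frac{(|g_j|+|c'_{y_j}|v_j)^2}{2\tau}.$$
Minkowski's inequality, (9) and (11) yield
$$\|\mathrm{IV}\|_2\lesssim\frac\sigma\Phi\sum_jp_j\big(\|g_j\|_4^2+\|c'_{y_j}v_j\|_4^2\big)\lesssim\Phi\sum_j\Big(w_j+\frac{\theta_j}N\Big)\lesssim\Phi .$$
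This completes the proof of Theorem 1. ∎

## References

- [AKSZ18] J. Acharya, G. Kamath, Z. Sun, H. Zhang. INSPECTRE: Privately estimating the unseen. arXiv:1803.00008.
- [BBG+22] G. Bravo-Hermsdorff, R. Busa-Fekete, M. Ghavamzadeh, A. Muñoz Medina, U. Syed. Private and communication-efficient algorithms for entropy estimation. arXiv:2305.07751.
- [BI21] C. Butucea, Y. Issartel. Locally differentially private estimation of nonlinear functionals of discrete distributions. arXiv:2107.03940.
- [BL96] L. Brown, M. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.*, 1996.
- [BRS23] C. Butucea, A. Rohde, L. Steinberger. Interactive versus non-interactive locally differentially private estimation: Two elbows for the quadratic functional. *Ann. Statist.*, 2023.
- [BS25] R. Busa-Fekete, U. Syed. Near-optimal algorithms for private estimation and sequential testing of collision probability. arXiv:2504.13804.
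- [CC19] O. Collier, L. Comminges. Minimax optimal estimators for general additive functional estimation. arXiv:1908.11070.
- [CCF02] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *ICALP*, 2002.
- [CGKM21] L. Chen, B. Ghazi, R. Kumar, P. Manurangsi. On distributed differential privacy and counting distinct elements. arXiv:2009.09604.
- [CL11] T. Cai, M. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.*, 2011.
- [DR19] J. Duchi, R. Rogers. Lower bounds for locally private estimation via communication complexity. arXiv:1902.00582.
- [DT87] Z. Ditzian, V. Totik. *Moduli of Smoothness*. Springer, 1987.
- [FS18] K. Fukuchi, J. Sakuma. Minimax optimal additive functional estimation with discrete distribution. arXiv:1812.00001.
- [GKK+23] B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, A. Sealfon. On computing pairwise statistics with local differential privacy. arXiv:2406.16305.
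- [GKS02] J. Gilewicz, Yu. Kryakin, I. Shevchuk. Boundedness by 3 of the Whitney interpolation constant. *J. Approx. Theory* 119:271–290, 2002.
- [HO19] Y. Hao, A. Orlitsky. Unified sample-optimal property estimation in near-linear time. arXiv:1911.03105.
- [Iss26] Y. Issartel. Functional estimation under local differential privacy: General lower bounds and applications to entropy and power sums. arXiv:2611.25063.
- [JVHW15] J. Jiao, K. Venkat, Y. Han, T. Weissman. Minimax estimation of functionals of discrete distributions. *IEEE Trans. Inform. Theory*, 2015.
- [LNS99] O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields*, 1999.
- [MMP+10] A. McGregor, I. Mironov, T. Pitassi, O. Reingold, K. Talwar, S. Vadhan. The limits of two-party differential privacy. *FOCS*, 2010.
- [OSW16] A. Orlitsky, A. T. Suresh, Y. Wu. Optimal prediction of the number of unseen species. *PNAS*, 2016.
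- [PW19] Y. Polyanskiy, Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
- [RS20] A. Rohde, L. Steinberger. Geometrizing rates of convergence under local differential privacy constraints. *Ann. Statist.*, 2020.
- [Tim63] A. F. Timan. *Theory of Approximation of Functions of a Real Variable*. Pergamon, 1963.
- [WY16] Y. Wu, P. Yang. Minimax rates of entropy estimation on large alphabets via best polynomial approximation. *IEEE Trans. Inform. Theory*, 2016.

## A Proof of Proposition 2

Write $L=L(y)$, $I_k=I_k(y)$ and $\rho=\rho_y$. Note that $\Phi w(y)\lesssim\rho\lesssim\Phi$.

We use Bernstein's growth inequality in the following form. A polynomial $P$ of degree at most $k$ that is bounded by $1$ on an interval $I$ satisfies
$$|P(z)|\le\exp\Big(2k\sqrt{\operatorname{dist}(z,I)/|I|}\Big),\qquad z\in\mathbb C.\tag{12}$$
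Indeed, for $I=[-1,1]$ the classical bound is $e^{kg}$, where $\cosh g=(|z-1|+|z+1|)/2\le1+\operatorname{dist}(z,I)$.

*Step 1: Chaining over the degree.* For $k<L$, let $A_k$ attain $E_k(\varphi;I_k)$. Let $A_L$ attain the weighted error at $y$ in the definition of $B$. By the definition of $V$, and by (2) for $k=L$,
$$|\varphi-A_k|\lesssim2^{-k}\rho\quad\text{on }I_k,\qquad1\le k\le L.$$
By (2), $|I_k|\ge\sigma\sqrt k$. Apply (12) to $A_k-A_{k-1}$ on $I_{k-1}$. Young's inequality gives
$$|A_k(z)-A_{k-1}(z)|\lesssim2^{-k}\rho\,e^{3k^{3/4}u^{1/2}}\le2^{-k}e^{k/2}\rho\,e^{Ku^2}.$$
These bounds are summable in $k$.

Let $\ell(z)=\varphi(y)+d_a(z-y)/\sigma$. The affine function $A_1-\ell$ is $O(\rho)$ at $y-\sigma$ and at $y$, so it is $O(\rho(1+u))$ everywhere. Thus
$$|A_L(z)-\ell(z)|\lesssim\rho\,e^{Ku^2}.\tag{13}$$

*Step 2: The quadratic part.* For $1\le i<a$, we have $|d_{i+1}-d_i|\le4E_1(\varphi;I_1(i\sigma))\lesssim\rho$. Since $\ell(0)=\sum_{i=1}^a(d_i-d_a)$, this and (7) give
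$$|\ell(0)|\lesssim\min\{a\Phi,\ a^2\rho\}.$$
Define $c_y$ and $c_y'$ by
$$c_yz+c_y'z^2=\ell(z)-\ell(0)(1-z/y)^2 .$$
Then $c_y=d_a/\sigma+2\ell(0)/y$ and $c'_y=-\ell(0)/y^2$, which gives (iii).

Put $R(z)=A_L(z)-c_yz-c_y'z^2$. Since $|1-z/y|=u/a$, (13) gives $|R(z)|\lesssim\rho e^{Ku^2}$.

*Step 3: Forcing a zero at the origin.* We distinguish two cases.

- If $a^2\le L$, then $0\in I_L$, so $|R(0)|=|A_L(0)|\le\Phi/S$. Set $\widetilde R=R-R(0)$.
- If $a^2>L$, set $\widetilde R(z)=R(z)\big(1-(1-z/y)^L\big)$. By (2),
$$|1-z/y|^L\le(u^2/L)^{L/2}\le e^{-4L}e^{Ku^2}\le w(y)e^{Ku^2}.$$

In both cases $\widetilde R(0)=0$. Put $Q_y(z)=\widetilde R(z)/z$. This defines $P_y$, and
$$|P_y(z)-A_L(z)|\lesssim\Phi\,w(y)\,e^{Ku^2}.\tag{14}$$
The first bound in (ii) follows from (13) and (14).

For $|z|\ge\sigma$, we have $y/|z|\le1+u$, which gives the bound on $Q_y$. For $|z|<\sigma$, apply the maximum principle on the disc of radius $\sigma$, where $u$ varies by at most $2$. This proves (ii).

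*Step 4: The approximation error.* Let $z\in[0,1]$. On $I_L$, we have $|\varphi-A_L|\le\Phi w$. Outside $I_L$, we have $u^2>L$, so $1\le w(y)e^{4u^2}$ by (2). Lemma 1 gives $|\varphi(z)-\ell(z)|\lesssim\Phi(1+u)$. With (13) and (14), we obtain in both cases
$$|\varphi(z)-P_y(z)|\lesssim\Phi\,\big(w(z)+w(y)\big)e^{Ku^2}.$$
If $w(z)\ge\sigma$, then $w(y)\le(1+u)w(z)$, and (i) follows.

Now suppose $w(z)<\sigma$, so that $z<\sigma$ and $1/S<\sigma$. If $a^2\le L$, then $z\in I_L$, and
$$|\varphi(z)-P_y(z)|\le\Phi w(z)+\Phi/S\le2\Phi w(z).$$
This case includes $y=\sigma$.

Finally, let $a^2>L$. By (ii) and (iii), both $|P_y(z)|$ and $|P_\sigma(z)|$ are $O(\Phi z\sigma^{-1}e^{Ku^2})$. The previous case at the grid point $\sigma$ then gives
$$|\varphi(z)-P_y(z)|\lesssim\Phi\,w(z)\,\sigma^{-1}e^{Ku^2}.$$
Since $w(y)\le2y$ and $a\le1+u$, (2) gives
$$\sigma^{-1}\le2a/w(y)\le ae^{4L}\le ae^{4a^2}\lesssim e^{Ku^2}.$$
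This proves (i). ∎

## B Proof of Corollary 1

The risk does not decrease with $S$, so we take $S$ sufficiently large in terms of $m$ and $\sigma$. Put $A=m\sigma$ and $\ell=\log m$. In this appendix, $c$ and $C$ are universal constants that may vary. We show that
$$\begin{aligned}
&\Phi_\sigma\asymp\sigma+m\sigma^{3/2}&&\text{if }A\le1,\\
&m^{-1/2}e^{cA^2}\lesssim\Phi_\sigma\lesssim m^{-1/2}e^{CA^2}&&\text{if }1\le A\le\sqrt\ell,\\
&e^{-C\ell^{3/2}/A}\lesssim\Phi_\sigma\lesssim e^{-c\ell^{3/2}/A}&&\text{if }\sqrt\ell\le A\le\ell^{3/2}.
\end{aligned}\tag{15}$$
Let $\sigma(\varepsilon)^{-2}$ be the entry of Table 1. For any fixed $K$, (15) provides $\sigma_-$ and $\sigma_+$, both of order $\sigma(\varepsilon)$, with $\Phi_{\sigma_-}\le\varepsilon/K$ and $\Phi_{\sigma_+}\ge K\varepsilon$. Here we take $m_0$ large and $\varepsilon_0$ small, and use that adjacent entries agree in order at their common boundary. Theorem 1 then gives the corollary.

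*Step 1: Approximating the exponential.* Let
$$\tau_k(\lambda)=E_k(e^{-t};[0,\lambda]),\qquad\widetilde\tau_k(\lambda)=E_k\big((1-e^{-t})/t;[0,\lambda]\big).$$
Since $(1-e^{-t})/t=\int_0^1e^{-vt}dv$, we have $\widetilde\tau_k\le\tau_k$.

Substitute $t=\lambda(1-\cos\theta)/2$. Then $e^{-t}=\mathbb E\cos(W\theta)$, where $W$ is the difference of two independent $\mathrm{Poi}(\lambda/4)$ variables. The second function has the same form, with $\lambda$ multiplied by a uniform variable on $[0,1]$.

For such a function, the error of degree $k\ge1$ lies between $\frac14\mathbb P(|W|\ge2k)$ and $\mathbb P(|W|>k)$. The upper bound, which also holds for $k=0$, follows by truncation. For the lower bound, evaluate at $\theta=0$ the de la Vallée Poussin operator. It has norm at most $3$ and fixes degrees at most $k$. Its multipliers lie in $[0,1]$ and vanish from degree $2k$ on.

Chernoff's bound, Taylor's formula and Stirling's formula now give, for all $v>0$,
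$$\tau_{k-1}(\lambda)\le\min\Big\{2e^{-vk+\lambda(\cosh v-1)/2},\ \frac{\lambda^k}{k!}\Big\},\qquad\widetilde\tau_k(\lambda)\gtrsim e^{-Ck^2/\lambda}\quad\text{for }1\le k\le\lambda.\tag{16}$$

*Step 2: Reduction of the moduli.* We have $|\delta(x,h)|=(1-e^{-mx})(1-e^{-mh})/m$, so $D\asymp\min\{\sigma,1/m\}$. If $x_0$ is the left endpoint of $I_k(y)$, then
$$E_k(\varphi;I_k(y))\le m^{-1}e^{-mx_0}\tau_k(2A\sqrt k).$$
Take $k=L=L(y)$. If $x_0\ge y/2$, the weighted error at $y$ is at most $2E_L(\varphi;I_L(y))/w(y)$. Otherwise $I_L(y)\subseteq[0,3\sigma\sqrt L]$ and $w(y)\le3\sigma\sqrt L$. Approximating $\varphi(x)/x$ then bounds the weighted error by $\widetilde\tau_{L-1}(3A\sqrt L)$.

*Step 3: The case $A\le1$.* By (16),
$$\tau_k(2A\sqrt k)\lesssim A^2e^{-3k},\qquad\widetilde\tau_{L-1}(3A\sqrt L)\lesssim Ae^{-3L}.$$
Since $e^{-2L}\le\sqrt{w(y)}$, Step 2 gives $V+B\lesssim m\sigma^{3/2}$. Conversely, $V\gtrsim|\Delta_\sigma^2\varphi(0)|/\sqrt\sigma\gtrsim m\sigma^{3/2}$.

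*Step 4: Upper bounds for $A\ge1$.* Points $y\ge\sqrt\sigma$ contribute $O(1/m)$, because of the factor $e^{-mx_0}$. For the other points, $\ell/9\le L(y)\le\ell/3$. We also have $mw(y)\ge1$.

Taking $v=9$ in (16) gives $\tau_{k-1}(3A\sqrt k)\le2e^{-5k+CA^2}$. Hence $V+B\lesssim m^{-1/2}e^{CA^2}$.

If $A\ge\sqrt\ell$, take $v=\sqrt L/(3A)\le1$ instead. This gives $\tau_{L-1}(3A\sqrt L)\le2e^{-L^{3/2}/(6A)}$, which bounds $B$ as claimed. Moreover,
$$V\lesssim m^{-1/2}2^{\ell/3}\le m^{-1/4}\le e^{-\ell^{3/2}/(4A)}.$$

*Step 5: Lower bounds for $A\ge1$.* Take $y=\sigma$. If $A\le\sqrt\ell$, choose $k=\lceil c'A^2\rceil$ with $c'$ a small constant. Then $k\le\min\{L(\sigma),A^2\}$, and (16) gives
$$V\gtrsim(mA)^{-1/2}\,2^ke^{-Ck^{3/2}/A}\gtrsim m^{-1/2}e^{cA^2}.$$

If $A\ge\sqrt\ell$, let $S\to\infty$. Then $L=L(\sigma)$ is eventually constant. A subsequence of the best weighted approximants converges to a polynomial $P$ with
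$$|\varphi(x)-P(x)|\le x\,\liminf_{S\to\infty}B\qquad\text{on }[0,\sigma\sqrt L].$$
Thus $P(0)=0$. Dividing by $x$ and using (16) gives
$$\liminf_{S\to\infty}B\ge\widetilde\tau_{L-1}(A\sqrt L)\gtrsim e^{-C\ell^{3/2}/A}.$$
This proves (15). ∎
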